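\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Null discs and the Khavinson--Shapiro conjecture]{Harmonic functions on null discs and applications to the Khavinson--Shapiro conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khavinson and Shapiro conjectured that ellipsoids are the only bounded domains in $\R^n$ for which the Dirichlet problem has an entire solution for every polynomial datum. Render proved this for algebraic domains whose defining polynomial has a definite leading form. For $n\ge3$, we prove it whenever the leading form has a nonreal linear factor on every real two-plane. A Gaussian random form has this property with probability tending to one as its degree grows. We also prove the conjecture for small perturbations of an ellipsoid in any fixed polynomial direction, with no condition on the leading form. The proofs rest on a blow-up analysis along complex null lines, which also yields a Liouville theorem without growth assumptions. The conjecture in full generality is not settled here.
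\end{abstract}

\maketitle

\section{Introduction}

On an ellipsoid, the Dirichlet problem with polynomial data always has a polynomial solution. Khavinson and Shapiro \cite{KS} proved that entire data have entire solutions as well, and they conjectured that such properties characterize ellipsoids among bounded domains $\Omega\subset\R^n$. See \cite{KL} for an account of the problem. Both properties imply the following one.
\begin{itemize}
\item[(E)] For every polynomial $f$ there is a harmonic function $u$ on $\R^n$ with $u=f$ on $\partial\Omega$.
\end{itemize}
The strongest form of the conjecture thus states that (E) holds only for ellipsoids. Planar domains have been studied by means of one complex variable, see e.g.\ \cite{E,HS,L}. In the present paper we always assume $n\ge3$, and we consider domains with algebraic boundary.

We call $P$ a \emph{defining polynomial} of $\Omega$ if it vanishes on $\partial\Omega$ and is a product of pairwise nonproportional real polynomials with the following property: each of them is irreducible over $\C$ and has a real zero, with nonzero gradient, near which its real zero set lies in $\partial\Omega$. An entire function vanishing on $\partial\Omega$ then vanishes on
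$$V(P):=\{z\in\C^n:P(z)=0\},$$
because the regular part of an irreducible complex hypersurface is connected. Every harmonic function on $\R^n$ extends to an entire function on $\C^n$, and we identify it with its extension. In (E) we therefore have $u=f$ on $V(P)$.

Our hypotheses describe the position of $V(P)$ relative to a family of discs. Let $\D\subset\C$ be the open unit disc and
$$\cN:=\bigl\{\tfrac12(\omega+i\eta):\ \omega,\eta\in\R^n\text{ orthonormal}\bigr\}.$$
We refer to the sets $\{\zeta+s\bar\zeta:s\in\D\}$, $\zeta\in\cN$, as \emph{null discs}.

\begin{defi}
A polynomial $P$ is admissible if, for every $\zeta\in\cN$, the function $s\mapsto P(\zeta+s\bar\zeta)$ has an isolated zero in $\D$.
\end{defi}

For $\zeta=\frac12(\omega+i\eta)$ we have
\begin{equation}\label{circle}
\zeta+e^{2i\theta}\bar\zeta=e^{i\theta}\omega_\theta,\qquad \omega_\theta:=\omega\cos\theta+\eta\sin\theta .
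\end{equation}
So a real linear form on the plane spanned by $\omega,\eta$ has its zero on $|s|=1$, while a pair of conjugate nonreal ones has zeros $s$ and $1/\bar s$ off this circle. Consequently, \emph{a real homogeneous polynomial is admissible if and only if its restriction to every real two-plane is nonzero and is not a product of real linear forms.} Definite forms of positive degree are admissible. So is the sign-changing form
$$x_1^4+\dots+x_{n-1}^4+x_n^2(x_1^2+\dots+x_{n-1}^2)-x_n^4 .$$
Indeed, it is definite on $\{x_n=0\}$, and on each line in $\{x_n=1\}$ it is a quartic with positive second derivative.

\begin{theorem}\label{thm-KS}
Let $\Omega\subset\R^n$ be a bounded domain with defining polynomial $P$. Suppose that $P$, or some factor of $P$, has an admissible leading form. Then {\rm(E)} holds if and only if $\Omega$ is an ellipsoid.
\end{theorem}

We deduce this from the following Liouville theorem.

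\begin{theorem}\label{thm-Liouville}
Let $P$ be a polynomial with admissible leading form $P_D$. Then there is $k_0=k_0(P_D)$ with the following property. If $u$ is harmonic on $\R^n$ and coincides on $V(P)$ with a polynomial $f$, then $u$ is a polynomial of degree at most $\max\{k_0,\deg f\}$.
\end{theorem}

Nothing is assumed about the growth of $u$ or the lower order terms of $P$. Some hypothesis on $P_D$ is needed, and nonnegativity does not suffice: if $J_0(\lambda)=0$, then the harmonic function $J_0\bigl(\lambda\sqrt{x_1^2+x_2^2}\bigr)e^{\lambda x_3}$ vanishes on $V(x_1^2+x_2^2-1)$.

In large degree, admissibility is the typical case. We state this for the standard $O(n)$-invariant Gaussian ensemble of Kostlan.

\begin{theorem}\label{thm-random}
Let $F(x)=\sum_{|\alpha|=D}\sqrt{D!/\alpha!}\;g_\alpha x^\alpha$ with independent standard normal variables $g_\alpha$. For fixed $n$ and every $A>0$, the probability that $F$ is not admissible is $O(D^{-A})$ as $D\to\infty$.
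\end{theorem}

Next we give an obstruction to (E) which involves only a bounded part of $V(P)$.

\begin{theorem}\label{thm-two}
Let $\Omega$ be a domain with defining polynomial $P$ such that $0\in\Omega$ and $\overline\Omega\subset B_R$. Suppose that $P(R\,\cdot)$ is admissible and has two distinct zeros on some null disc. Then {\rm(E)} fails.
\end{theorem}

This allows us to treat arbitrary leading forms near an ellipsoid.

\begin{theorem}\label{thm-local}
Let $Q$ be a positive definite quadratic form and $\Phi$ a real polynomial. Let $\Omega_\eps$ be the component of $\{Q+\eps\Phi<1\}$ containing the origin. Then there is $\eps_0=\eps_0(Q,\Phi)>0$ such that, for $|\eps|<\eps_0$, the domain $\Omega_\eps$ satisfies {\rm(E)} if and only if it is an ellipsoid.
\end{theorem}

The closest earlier work is due to Render \cite{R}, see also \cite{LR}. Using Fischer decompositions, he proved the conjecture when the leading form is definite. Under the stronger assumption that polynomial data have \emph{polynomial} solutions, he needed only a nonconstant nonnegative factor of the leading form. The random form in Theorem~\ref{thm-random} is almost surely irreducible, and it changes sign with probability tending to one. So these hypotheses hold with probability tending to zero, whereas that of Theorem~\ref{thm-KS} holds with probability tending to one. Theorem~\ref{thm-KS} contains the definite case, but not the whole of the result on polynomial solutions.

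Our results fall short of the full conjecture. They do not cover nonalgebraic boundaries, and they reach leading forms which split over $\R$ on some plane only through an admissible factor or through Theorems~\ref{thm-two} and~\ref{thm-local}.

The idea of the proofs is to measure the growth of a harmonic function on the $O(n)$-orbit $\cN$ and its dilates instead of on real spheres. We rescale near a maximum point, as in Wiman--Valiron theory \cite{H}, but with the parabolic scaling of Gaussian beams. The limit solves a heat equation in which the null disc is the complex time domain, and $V(P)$ turns into a union of time slices. One slice already determines the limit, and two slices overdetermine it. The latter obstruction is related to the lightning bolts used in the plane \cite{HS,L}.

Section~\ref{sec-est} contains the estimates for harmonic functions in terms of their values on the null cone, and Section~\ref{sec-blow} the blow-up analysis. Theorems~\ref{thm-Liouville} and~\ref{thm-KS} are proved in Section~\ref{sec-Liouville}, Theorems~\ref{thm-two} and~\ref{thm-local} in Section~\ref{sec-two}, and Theorem~\ref{thm-random} in Section~\ref{sec-random}.

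We use the following notation. We write $z\cdot w=\sum z_jw_j$ and $|z|^2=z\cdot\bar z$ for $z,w\in\C^n$, so that $\zeta\cdot\zeta=0$ and $\zeta\cdot\bar\zeta=\frac12$ on $\cN$. The ball $B_R\subset\R^n$ is centered at the origin. By $d\xi$ we denote the $O(n)$-invariant probability measure on $\cN$, which is also invariant under $\xi\mapsto e^{i\varphi}\xi$. Functions are complex-valued unless stated otherwise. The space of harmonic functions on $\R^n$ vanishing at the origin is denoted by $\cH$. Convergence of polynomials means convergence of coefficients with bounded degrees. By Hurwitz's theorem and the compactness of $\cN$, admissibility is an open condition in this sense.

\section{Estimates from the null cone}\label{sec-est}

Every $z\in\C^n\setminus\{0\}$ can be written as
\begin{equation}\label{polar}
z=r(\zeta+s\bar\zeta)\qquad\text{with } r>0,\quad \zeta\in\cN,\quad |s|\le1 .
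\end{equation}
Indeed, the set of such points is invariant under multiplication by $e^{i\varphi}$, so we may assume $z\cdot z\ge0$. Then $\operatorname{Re}z\perp\operatorname{Im}z$ and $|\operatorname{Re}z|\ge|\operatorname{Im}z|$, and \eqref{polar} holds with $s\in[0,1]$. The numbers $r=r(z)$ and $|s|$ are determined by
\begin{equation}\label{radius}
r^2(1\pm|s|)^2=2|z|^2\pm2|z\cdot z| .
\end{equation}
The function $r$ is the Lie norm. We have $|z|\le r(z)$, with equality for real $z$.

For $\zeta,\xi\in\cN$, the numbers $\alpha=2\zeta\cdot\bar\xi$ and $\beta=2\bar\zeta\cdot\bar\xi$ satisfy
\begin{equation}\label{alphabeta}
|\alpha|+|\beta|\le1 .
\end{equation}
To see this, we may assume that $\zeta=\zeta_0:=\frac12(e_1+ie_2)$. With $\xi''=(\xi_3,\dots,\xi_n)$ we then have $|\alpha|^2+|\beta|^2=1-2|\xi''|^2$ and $|\alpha\beta|=|\xi''\cdot\xi''|\le|\xi''|^2$. In particular,
\begin{equation}\label{linear}
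|2z\cdot\bar\xi|\le r(z)\qquad\text{for } z\in\C^n,\ \xi\in\cN .
\end{equation}

Let $d_k$ be the dimension of the space of homogeneous harmonic polynomials of degree $k$. Then $\sum d_kx^k=(1+x)(1-x)^{1-n}$ and $d_k\ge c(k+1)^{n-2}$. The following formula is classical, see e.g.\ \cite{M}.

\begin{lemma}\label{lem-rep}
If $h$ is a homogeneous harmonic polynomial of degree $k$, then
$$h(z)=d_k\int_\cN h(\xi)\,(2z\cdot\bar\xi)^k\,d\xi .$$
\end{lemma}

\begin{proof}
Since $\bar\xi\cdot\bar\xi=0$, the integral defines an operator on the space of these polynomials. It commutes with $O(n)$, so it is a scalar by Schur's lemma. It is an average of rank one operators of trace $(2\xi\cdot\bar\xi)^k=1$. Hence the scalar is $1/d_k$.
\end{proof}

For $u\in\cH$ and $\rho\in\R$ we put
$$M_u(\rho):=\max_{\xi\in\cN}|u(e^\rho\xi)|,\qquad I_u(\rho):=\int_{-\infty}^0M_u(\rho+\sigma)\,d\sigma .$$
Both functions are nondecreasing. The Schwarz lemma gives $M_u(\rho+\sigma)\le e^\sigma M_u(\rho)$ for $\sigma\le0$, so $I_u\le M_u$. If $u=\sum_m u^{(m)}$ is the expansion into homogeneous harmonic polynomials, then Cauchy's estimate gives
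\begin{equation}\label{cauchy}
e^{m\rho}\max_\cN|u^{(m)}|\le M_u(\rho).
\end{equation}
Together with Lemma~\ref{lem-rep}, this shows that $M_u>0$ if $u\ne0$. In this case $\log M_u$ is convex by the three circles theorem, and so is $\log I_u$ by H\"older's inequality. Hence the \emph{frequency}
$$\nu_u:=(\log I_u)'=\frac{M_u}{I_u}$$
is continuous and nondecreasing.

\begin{proposition}\label{prop-est}
There is $C=C(n)$ such that
$$\bigl|u\bigl(e^\rho(\zeta+s\bar\zeta)\bigr)\bigr|\le\frac{C}{(1-|s|)^n}\,\frac{I_u(\rho+t)}{t}$$
for all $u\in\cH$, $\rho\in\R$, $\zeta\in\cN$, $s\in\D$ and $0<t\le1$.
\end{proposition}

\begin{proof}
Let $z=\zeta+s\bar\zeta$ and $\Theta u=\sum_m m\,u^{(m)}$. We put $w=2z\cdot\bar\xi=\alpha+s\beta$, so that $|w|\le1$. By the circle invariance of $d\xi$, we may replace $u^{(m)}$ by $u$ under the integral in Lemma~\ref{lem-rep}. This gives
$$|\Theta u(e^{-t}z)|=\Bigl|\int_\cN u(\xi)\sum_m m\,d_m(e^{-t}w)^m\,d\xi\Bigr|\le CM_u(0)\int_\cN|1-e^{-t}w|^{-n}\,d\xi .$$
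By \eqref{alphabeta} we have $e^{-t}|\beta|\le1-e^{-t}|\alpha|$, and hence
$$|1-e^{-t}w|\ge(1-|s|)\,|1-e^{-t}\alpha| .$$
Write $(1-x)^{-n/2}=\sum c_mx^m$, where $c_m^2\le C(m+1)^{n-2}$. Lemma~\ref{lem-rep}, applied to $h(z)=(2z\cdot\bar\zeta)^m$ at the point $\zeta$, shows that $\int|\alpha|^{2m}d\xi=1/d_m$. Using the circle invariance again, we find
$$\int_\cN|1-e^{-t}\alpha|^{-n}\,d\xi=\sum_m\frac{c_m^2}{d_m}\,e^{-2mt}\le\frac Ct .$$
Applying these bounds to $u(e^{\sigma+t}\,\cdot)$, we get
$$|\Theta u(e^\sigma z)|\le C(1-|s|)^{-n}t^{-1}M_u(\sigma+t).$$
Since $u(e^\rho z)=\int_{-\infty}^\rho\Theta u(e^\sigma z)\,d\sigma$, the claim follows.
\end{proof}

\section{Blow-up along null discs}\label{sec-blow}

We identify $\C^{n-2}$ with the span of $e_3,\dots,e_n$. For $k\ge1$ we set
$$Z_k(\tau,s,y):=\Bigl(1+\frac\tau k\Bigr)\zeta_0+s\bar\zeta_0+\frac{y}{\sqrt k},\qquad (\tau,s,y)\in\C\times\D\times\C^{n-2}.$$
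With $a=1+\tau/k$, the point $z=Z_k(\tau,s,y)$ satisfies $2|z|^2=|a|^2+|s|^2+2|y|^2/k$ and $z\cdot z=as+y\cdot y/k$. Therefore
$$(|a|\pm|s|)^2\le2|z|^2\pm2|z\cdot z|\le(|a|\pm|s|)^2+\frac{4|y|^2}{k}.$$
By \eqref{radius} it follows that
\begin{equation}\label{rZ}
|a|\le r(z)\le|a|+\frac{2|a|\,|y|^2}{k(|a|^2-|s|^2)}\qquad\text{if }|a|>|s| .
\end{equation}
Moreover, if we write $z=r(z)(\zeta'+s'\bar\zeta')$ as in \eqref{polar}, then $|s'|\to|s|$ locally uniformly as $k\to\infty$.

\begin{lemma}\label{lem-blow}
Let $u_j\in\cH$ and $k_j\to\infty$. Suppose that, for some $C_0$,
\begin{equation}\label{growth}
\limsup_{j\to\infty}\,k_jI_{u_j}(\tau/k_j)\le C_0e^\tau\qquad\text{for every }\tau\in\R .
\end{equation}
Then, after passing to a subsequence, $u_j\circ Z_{k_j}\to e^\tau U(s,y)$ locally uniformly, where $U$ is holomorphic on $\D\times\C^{n-2}$. Moreover, the following holds.
\begin{itemize}
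\item[(i)] If $U(s_0,\cdot)\equiv0$ for some $s_0\in\D$, then $U\equiv0$.
\item[(ii)] Let $P_j\to P$ be polynomials, and let $s_0\in\D$ be an isolated zero of $s\mapsto P(\zeta_0+s\bar\zeta_0)$. Then for every $y\in\C^{n-2}$ there are $s_j\to s_0$ such that $z_j:=Z_{k_j}(0,s_j,y)$ satisfies
$$z_j\in V(P_j)\ \text{ for large } j,\qquad 0\le\log r(z_j)=O(1/k_j),\qquad u_j(z_j)\to U(s_0,y).$$
\end{itemize}
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop-est} with $t=1/k_j$. By \eqref{rZ}, \eqref{growth} and the monotonicity of $I_{u_j}$, the functions $u_j\circ Z_{k_j}$ are locally uniformly bounded. By Montel's theorem a subsequence converges, and the same estimates show that its limit $\tilde U$ satisfies
$$|\tilde U(\tau,s,y)|\le\frac{C\,C_0}{(1-|s|)^n}\exp\Bigl(\operatorname{Re}\tau+\frac{2|y|^2}{1-|s|^2}\Bigr).$$
Thus $e^{-\tau}\tilde U$ is bounded and entire in $\tau$, so $\tilde U=e^\tau U(s,y)$.

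In the coordinates $z=a\zeta_0+b\bar\zeta_0+z''$ we have $a=z_1-iz_2$, $b=z_1+iz_2$ and $\Delta=4\partial_a\partial_b+\Delta_{z''}$. Hence $(4\partial_\tau\partial_s+\Delta_y)(u_j\circ Z_{k_j})=0$, and in the limit
$$4\partial_sU+\Delta_yU=0 .$$
If $U(s_0,\cdot)\equiv0$, then all $s$-derivatives of $U$ vanish at $s_0$. This proves (i).

For fixed $y$, the functions $s\mapsto P_j(Z_{k_j}(0,s,y))$ converge locally uniformly to $P(\zeta_0+s\bar\zeta_0)$. By Hurwitz's theorem they have zeros $s_j\to s_0$. Now (ii) follows from \eqref{rZ} and the locally uniform convergence.
\end{proof}

The next result is the main tool of the paper. It says that a harmonic function which is relatively small on an admissible hypersurface has bounded frequency.

\begin{proposition}\label{prop-freq}
Let $P_j\to P$ with $P$ admissible, let $\delta>0$ and $\eps_j\to0$. Suppose that $u_j\in\cH\setminus\{0\}$ satisfy
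\begin{equation}\label{small}
|u_j(z)|\le\eps_j\,M_{u_j}(\log r(z))\qquad\text{for all } z\in V(P_j)\text{ with }0\le\log r(z)\le\delta .
\end{equation}
Then the sequence $\nu_{u_j}(0)$ is bounded.
\end{proposition}

\begin{proof}
We write $\nu_j=\nu_{u_j}$ and suppose by contradiction that $L_j:=\nu_j(0)^{1/4}\to\infty$ along a subsequence.

We first use Borel's argument to find an interval on which $\nu_j$ is almost constant. For fixed $j$, let $\sigma_0=0$ and $\sigma_{i+1}=\sigma_i+2L_j/\nu_j(\sigma_i)$. We stop at the first $i$ with
$$\nu_j(\sigma_{i+1})\le(1+L_j^{-1})\,\nu_j(\sigma_i).$$
Up to this index we have $\nu_j(\sigma_i)\ge L_j^4(1+L_j^{-1})^i$, and hence $\sigma_{i+1}\le4L_j^{-2}$. The process does stop, since $\nu_j$ is bounded on $[0,4L_j^{-2}]$. Let $\rho_j$ be the midpoint of the last interval $[\sigma_i,\sigma_{i+1}]$, and let $k_j=\nu_j(\rho_j)$. Then $\rho_j\to0$, $k_j\to\infty$, and
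$$\nu_j(\rho_j+\tau/k_j)/k_j\to1\qquad\text{locally uniformly in }\tau\in\R .$$

Choose $A_j\in O(n)$ with $|u_j(e^{\rho_j}A_j\zeta_0)|=M_{u_j}(\rho_j)$. We may assume that $A_j\to A$. We put
$$v_j:=\frac{u_j(e^{\rho_j}A_j\,\cdot)}{M_{u_j}(\rho_j)},\qquad \tilde P_j:=P_j(e^{\rho_j}A_j\,\cdot).$$
Since $k_jI_{v_j}(0)=1$, integrating the frequency gives
$$k_jI_{v_j}(\tau/k_j)\to e^\tau\qquad\text{and}\qquad M_{v_j}(\tau/k_j)\to e^\tau\qquad\text{for every }\tau\in\R .$$
So Lemma~\ref{lem-blow} applies to $v_j$, and the limit satisfies $|U(0,0)|=1$.

On the other hand, $\tilde P_j\to P\circ A$, which is admissible. Let $s_0\in\D$ be an isolated zero of $P(A(\zeta_0+s\bar\zeta_0))$. For any $y$, let $z_j\in V(\tilde P_j)$ be the points from Lemma~\ref{lem-blow}(ii). For large $j$, \eqref{small} applies to $e^{\rho_j}A_jz_j$ and gives
$$|v_j(z_j)|\le\eps_j\,M_{v_j}(\log r(z_j))=O(\eps_j).$$
Hence $U(s_0,\cdot)\equiv0$. By Lemma~\ref{lem-blow}(i) we get $U\equiv0$, a contradiction.
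\end{proof}

\section{Admissible leading forms}\label{sec-Liouville}

\begin{proof}[Proof of Theorem~\ref{thm-Liouville}]
A nonzero homogeneous harmonic polynomial of degree $k\ge1$ has constant frequency $k$. By Proposition~\ref{prop-freq} with $P_j=P_D$ and $\eps_j=0$, there is $k_0\ge0$ such that no such polynomial of degree $k>k_0$ vanishes on $V(P_D)$.

Now let $u=f$ on $V(P)$. Subtracting a constant from both functions, we may assume $u\in\cH$. Suppose that $u$ is not a polynomial. By \eqref{cauchy} and Lemma~\ref{lem-rep},
\begin{equation}\label{fast}
e^{-m\rho}M_u(\rho)\to\infty\qquad\text{as }\rho\to\infty,\text{ for every } m .
\end{equation}
This forces $\nu_u(\rho)\to\infty$, since a bound $\nu_u\le K$ would give $M_u(\rho)\le KI_u(0)e^{K\rho}$ for $\rho\ge0$. Let $D=\deg P$, and consider
$$u_j=u(e^j\,\cdot),\qquad P_j=e^{-jD}P(e^j\,\cdot)\to P_D .$$
On $V(P_j)$ we have $u_j=f(e^j\,\cdot)$. So \eqref{fast} implies \eqref{small} with $\delta=1$ and some $\eps_j\to0$. Since $\nu_{u_j}(0)=\nu_u(j)\to\infty$, this contradicts Proposition~\ref{prop-freq}.

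Thus $u$ is a polynomial, say of degree $k$. Suppose that $k>\deg f$. By the Nullstellensatz, $P$ divides a power of $u-f$, so $P_D$ divides a power of $u^{(k)}$. Hence $u^{(k)}$ vanishes on $V(P_D)$, and $k\le k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-KS}]
Ellipsoids satisfy (E), so we only need to prove the converse. Assume (E), and let $P'$ be a factor of $P$ with admissible leading form. Let $k_0$ be given by Theorem~\ref{thm-Liouville} for $P'$, let $D=\deg P$, and fix $k\ge\max\{k_0,D\}$.

If $\deg f\le k$, then the solution $u$ equals $f$ on $V(P)\supset V(P')$. It is therefore a harmonic polynomial of degree at most $k$. Since $P$ has no repeated factors, it divides $f-u$. So the harmonic polynomials of degree at most $k$ span all polynomials of degree at most $k$ modulo $P$. Counting dimensions gives
$$\binom{n+k}{n}-\binom{n+k-D}{n}\le\binom{n+k}{n}-\binom{n+k-2}{n},$$
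that is, $D\le2$. An admissible real form of degree at most two is a definite quadratic form. Hence $\partial\Omega$ is contained in the boundary of an ellipsoid. Each of the two complementary components of this surface is either contained in $\Omega$ or disjoint from it. Since $\Omega$ is open, nonempty and bounded, it is the inner component.
\end{proof}

\section{Two zeros on a null disc and perturbations of ellipsoids}\label{sec-two}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
After a dilation and a rotation, we may assume that $R=1$ and that $P(\zeta_0+s\bar\zeta_0)$ has distinct zeros $s_0,s_1\in\D$. They are isolated because $P$ is admissible. Choose $r_0<1$ with $\overline\Omega\subset B_{r_0}$. Then choose $\delta>0$ such that $r_0<e^{-2\delta}$ and $P(e^\rho\,\cdot)$ is admissible for $|\rho|\le2\delta$.

Suppose that (E) holds. With $a=z_1-iz_2$ and $b=z_1+iz_2$, let $u_k$ be the solution for the datum
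$$f_k=a^{k-1}(b-s_0a).$$
By \eqref{linear} we have $|f_k(z)|\le2r(z)^k$. The maximum principle gives $|u_k|\le2r_0^k$ in $\Omega$. Hence $v_k:=u_k-u_k(0)\in\cH$ satisfies
\begin{equation}\label{vk}
|v_k|\le4r_0^k\ \text{ in }\Omega,\qquad |v_k(z)|\le4r(z)^k\ \text{ for } z\in V(P)\text{ with } r(z)\ge r_0 .
\end{equation}
We claim that there is $C$ such that
\begin{equation}\label{apriori}
M_{v_k}(\rho)\le Ce^{k\rho}\qquad\text{for all } k\text{ and }|\rho|\le\delta .
\end{equation}
Suppose not. The functions $\log M_{v_k}(\rho)-k\rho$ are convex. Each attains its maximum over $[-\delta,\delta]$ at an endpoint and stays above this value beyond that endpoint. Hence, along a subsequence and for $\rho_0=\delta$ or $\rho_0=-2\delta$,
\begin{equation}\label{large}
e^{-k\rho}M_{v_k}(\rho)\to\infty\qquad\text{uniformly on }[\rho_0,\rho_0+\delta].
\end{equation}
Let $\rho_1=\rho_0+\delta/2$. By \eqref{vk} and \eqref{large}, Proposition~\ref{prop-freq} applies to $v_k(e^{\rho_1}\cdot)$ and $P(e^{\rho_1}\cdot)$, with $\delta/2$ in place of $\delta$. It gives $\nu_{v_k}(\rho_1)\le K$ for some $K$. The functions $w_k=v_k/I_{v_k}(\rho_1)$ therefore satisfy
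\begin{equation}\label{wk}
M_{w_k}(\rho_1)\le K,\qquad M_{w_k}(\rho_0)\ge I_{w_k}(\rho_0)\ge e^{-K\delta/2}.
\end{equation}
In $\Omega$ we have $|w_k|\le4Kr_0^k/M_{v_k}(\rho_1)\to0$. Since $0\in\Omega$ and $w_k$ is harmonic, $w_k^{(m)}\to0$ for each $m$. Moreover, $\max_\cN|w_k^{(m)}|\le Ke^{-m\rho_1}$ by \eqref{cauchy}. By dominated convergence,
$$M_{w_k}(\rho_0)\le\sum_m e^{m\rho_0}\max_\cN|w_k^{(m)}|\to0 .$$
This contradicts \eqref{wk}, and \eqref{apriori} is proved.

From \eqref{apriori} and $I_{v_k}(-\delta)\le M_{v_k}(-\delta)$ we obtain
$$kI_{v_k}(\tau/k)\le Cke^{-k\delta}+Ce^\tau\qquad\text{for }|\tau|\le k\delta .$$
So Lemma~\ref{lem-blow} applies to $v_k$ and yields a limit $U$. At a point $z=Z_k(0,s,y)\in V(P)$ we have $a=1$ and $b=s$, so that $v_k(z)=s-s_0-u_k(0)$. Since $u_k(0)\to0$, part (ii) of the lemma gives
$$U(s_0,\cdot)\equiv0\qquad\text{and}\qquad U(s_1,\cdot)\equiv s_1-s_0\ne0 .$$
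This contradicts part (i).
\end{proof}

The next lemma provides the null discs needed for Theorem~\ref{thm-local}.

\begin{lemma}\label{lem-model}
Let $Q$ be a positive definite quadratic form, let $F\ne0$ be a real form of degree $D\ge3$, and let $P=Q+F$. Then there is $R>0$ such that $P(R\,\cdot)$ is admissible and has two distinct zeros on some null disc.
\end{lemma}

\begin{proof}
Let $m=D-2$, and define $R_0$ by $R_0^{-m}=\max_{|\omega|=1}|F(\omega)/Q(\omega)|$, the maximum being taken over real $\omega$. Fix $\zeta\in\cN$ and put $p_R(s)=P(R(\zeta+s\bar\zeta))$. By \eqref{circle},
$$p_R(e^{2i\theta})=R^2e^{2i\theta}\,Q(\omega_\theta)\,G(R,\theta),\qquad G(R,\theta):=1+R^me^{im\theta}g(\theta),\qquad g(\theta):=\frac{F(\omega_\theta)}{Q(\omega_\theta)} .$$
For $R<R_0$ and real $\theta$ we have $\operatorname{Re}G>0$. By the argument principle, $p_R$ then has exactly one zero in $\D$.

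Suppose that $G(R_0,\theta_0)=0$ for some real $\theta_0$. Then the real function $g$ has an extremum at $\theta_0$, so $g'(\theta_0)=0$. At $(R_0,\theta_0)$ we thus have $\partial_\theta G=-im$ and $\partial_RG=-m/R_0$. The zero is therefore simple and moves according to
$$\frac{d\theta}{dR}=\frac{i}{R_0}\qquad\text{at } R=R_0 .$$
Since $|s|=e^{-2\operatorname{Im}\theta}$, the corresponding zero of $p_R$ lies outside $\overline\D$ for $R$ slightly below $R_0$, and inside $\D$ for $R$ slightly above $R_0$.

It follows that the zero of $p_R$ in $\D$ cannot approach the unit circle as $R\uparrow R_0$. So $p_{R_0}$ has an isolated zero in $\D$. As $\zeta$ was arbitrary, $P(R_0\,\cdot)$ is admissible, and hence so is $P(R\,\cdot)$ for $R$ near $R_0$.

Finally, choose a real unit vector $\omega^*$ maximizing $|F/Q|$, a real $\theta_0$ with $R_0^me^{im\theta_0}F(\omega^*)/Q(\omega^*)=-1$, and $\zeta\in\cN$ with $\omega_{\theta_0}=\omega^*$. Then $G(R_0,\theta_0)=0$. For this $\zeta$ and $R$ slightly above $R_0$, the polynomial $p_R$ has a second zero in $\D$, close to the unit circle.
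\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
For small $|\eps|$, the domains $\Omega_\eps$ lie in a fixed ball and have smooth boundary, on which the gradient of $P_\eps:=Q-1+\eps\Phi$ does not vanish. They are ellipsoids if $\deg\Phi\le2$, if $Q-1$ divides $\Phi$, or if $\Phi$ is a polynomial in $Q$. We exclude these cases and show that (E) fails for all small $\eps\ne0$.

We use the theorem of Bertini and Krull, see \cite[Chapter~3]{S}. It states that if $F_1,F_2$ are coprime polynomials and $F_1+\eps F_2$ is reducible over $\C$ for infinitely many $\eps$, then $F_1$ and $F_2$ are binary forms of a common degree $\ell\ge2$ in two polynomials $\phi,\psi$. If this applied to $F_1=Q-1$ and $F_2=\Phi$, the irreducible polynomial $Q-1$ would be a product of $\ell$ linear combinations of $\phi$ and $\psi$. Their span would then be that of $1$ and $Q$, so $\Phi$ would be a polynomial in $Q$. Hence $P_\eps$ is irreducible for all small $\eps\ne0$, and it is a defining polynomial of $\Omega_\eps$.

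Let $\Phi_D$ be the leading form of $\Phi$, and let $\lambda=|\eps|^{-1/(D-2)}$. Then
$$\lambda^{-2}P_\eps(\lambda\,\cdot)\to Q\pm\Phi_D\qquad\text{as }\eps\to0^\pm .$$
Let $R_\pm$ be given by Lemma~\ref{lem-model} for $Q\pm\Phi_D$. The two properties in that lemma are stable under small perturbations, so $P_\eps(\lambda R_\pm\,\cdot)$ has them for small $\eps$ of the corresponding sign. Since $\lambda\to\infty$, we also have $\overline{\Omega_\eps}\subset B_{\lambda R_\pm}$. Theorem~\ref{thm-two} now shows that (E) fails.
\end{proof}

\section{Random leading forms}\label{sec-random}

\begin{proof}[Proof of Theorem~\ref{thm-random}]
Fix an integer $K>2(A+4n)$. Constants below may depend on $n$ and $K$, and $D$ is assumed to be large. For $\zeta\in\cN$ let $T_\zeta(\theta)=F(\omega_\theta)$, and put
$$X_j(\zeta):=D^{-j/2}\,T_\zeta^{(j)}(0),\qquad 0\le j\le K .$$
Since $\mathbb E\,F(x)F(y)=(x\cdot y)^D$, the process $T_\zeta(\theta/\sqrt D)$ is stationary with covariance $\cos^D(\theta/\sqrt D)$. This converges with all derivatives to $e^{-\theta^2/2}$, which has a positive spectral density. Hence the variances of the $X_j(\zeta)$ are bounded, and the vector $(X_0(\zeta),\dots,X_{K-1}(\zeta))$ has a density bounded by $C$.

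Along rotations of $\zeta$ in a coordinate plane, each $X_j$ is a trigonometric polynomial of degree at most $D$. By Bernstein's inequality, $X_j$ has Lipschitz constant at most $CD\max_\cN|X_j|$ on $\cN$. Let $\Lambda$ be a $D^{-2}$-net in $\cN$ with at most $CD^{4n}$ points. Then $\max_\cN|X_j|\le2\max_\Lambda|X_j|$. By the Gaussian tail bound,
\begin{equation}\label{supbound}
\max_{j\le K}\,\max_\cN|X_j|\le2\log D
\end{equation}
outside an event of probability $CD^{4n}e^{-c\log^2D}=O(D^{-A})$.

Suppose that \eqref{supbound} holds and that $F$ is not admissible. Then some $T_\zeta$ vanishes identically or has $D$ zeros in $[0,\pi)$, counted with multiplicity. In either case there is an interval of length at most $2\pi K/D$ containing $K$ zeros. Rotating the pair $(\omega,\eta)$ in its plane, we may assume that this interval contains $0$. By Rolle's theorem, each $T_\zeta^{(j)}$ with $j<K$ vanishes somewhere in it. Repeated integration and \eqref{supbound} give
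$$|X_j(\zeta)|\le CD^{-(K-j)/2}\log D\le CD^{-1/2}\log D\qquad\text{for } j<K .$$
By the Lipschitz bound, the last estimate also holds at a point of $\Lambda$, with a larger constant. The probability of this is at most
$$CD^{4n}\bigl(D^{-1/2}\log D\bigr)^K=O(D^{-A}).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{E} P. Ebenfelt, \emph{Singularities encountered by the analytic continuation of solutions to Dirichlet's problem}, Complex Variables Theory Appl. \textbf{20} (1992), 75--91.

\bibitem{HS} L. J. Hansen and H. S. Shapiro, \emph{Functional equations and harmonic extensions}, Complex Variables Theory Appl. \textbf{24} (1994), 121--129.

\bibitem{H} W. K. Hayman, \emph{The local growth of power series: a survey of the Wiman--Valiron method}, Canad. Math. Bull. \textbf{17} (1974), 317--358.

\bibitem{KL} D. Khavinson and E. Lundberg, \emph{Linear Holomorphic Partial Differential Equations and Classical Potential Theory}, Math. Surveys Monogr. 232, Amer. Math. Soc., 2018.

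\bibitem{KS} D. Khavinson and H. S. Shapiro, \emph{Dirichlet's problem when the data is an entire function}, Bull. London Math. Soc. \textbf{24} (1992), 456--468.

\bibitem{L} E. Lundberg, \emph{Dirichlet's problem and complex lightning bolts}, Comput. Methods Funct. Theory \textbf{9} (2009), 111--125.

\bibitem{LR} E. Lundberg and H. Render, \emph{The Khavinson--Shapiro conjecture and polynomial decompositions}, J. Math. Anal. Appl. \textbf{376} (2011), 506--513.

\bibitem{M} M. Morimoto, \emph{Analytic Functionals on the Sphere}, Transl. Math. Monogr. 178, Amer. Math. Soc., 1998.

\bibitem{R} H. Render, \emph{Real Bargmann spaces, Fischer decompositions, and sets of uniqueness for polyharmonic functions}, Duke Math. J. \textbf{142} (2008), 313--352.

\bibitem{S} A. Schinzel, \emph{Polynomials with Special Regard to Reducibility}, Cambridge University Press, 2000.

\end{thebibliography}

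\end{document}
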